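\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\titleformat{\section}[block]{\normalfont\Large\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\normalfont\large\bfseries\centering}{\thesubsection.}{0.5em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
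\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\perf}{\mathrm{perf}}

\title{\large\bfseries HOMOGENEOUS SPACES OVER AN ABELIAN VARIETY:\\ TYPE $E_8$ AND GENERAL BASE FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colliot-Thélène and Iyer asked whether a smooth projective family of homogeneous spaces over an abelian variety $A$, over an algebraically closed field, acquires a rational section on a finite étale cover of $A$. Bruneaux proved this in characteristic zero when $A$ is a surface or when no factor of type $E_8$ occurs. We obtain results for $E_8$ in every dimension. After an isogeny, the generic fiber always has a zero-cycle of degree one. It has a rational point if $A$ is isogenous to a product of elliptic curves and at most one abelian surface. The existence of a rational point in type $E_8$ for every $A$ remains open.

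Away from $E_8$, we obtain rational sections over any perfect field when the group at the origin is quasi-split. For classical types in characteristic not $2$, a rational point in the fiber at the origin is enough. In positive characteristic we allow inseparable isogenies, and we show that this is necessary.

\bigskip
\noindent\textsc{2020 Mathematics Subject Classification:} 14L15, 14K02, 14C25, 14H60, 11E72

\smallskip
\noindent\textsc{Keywords:} torsors, flag varieties, abelian varieties, zero-cycles, cohomological invariants.
\end{abstract}

\section*{\normalfont\textsc{Introduction}}

Smooth families of flag varieties over an abelian variety appear in the structure theory of varieties with nef tangent bundle. Over a number field, Colliot-Thélène and Iyer showed that their rational points are potentially dense. This would be evident if such a family became birationally trivial after an isogeny, which leads to their question.

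\begin{question}[{\cite[Question~3.4]{CTI}}]
Consider a smooth projective family $X\to A$ of homogeneous spaces of connected linear groups, where $A$ is an abelian variety over an algebraically closed field. Is there a connected finite étale cover of $A$ over which $X$ has a rational section?
\end{question}

The case of Severi--Brauer schemes goes back to Berkovich \cite{Ber}. The strongest general result known to us is that of Bruneaux \cite{Bru}. She gives a positive answer, for families without factors of type $E_8$, over fields of characteristic $0$ and cohomological dimension at most $1$ that contain $\sqrt{-1}$. In type $E_8$ she treats abelian surfaces over an algebraically closed field, by the theorem of de~Jong, He and Starr \cite{dJHS}.

As in \cite{Bru}, the family need only be defined over a \emph{large} open subset $U\subset A$, that is, one containing the origin and all points of codimension $1$. A \emph{Borel scheme} over $U$ is a smooth projective $U$-scheme whose geometric fibers are quotients of reductive groups by smooth parabolic subgroups. If a pullback of $X$ by an isogeny has a rational section, then specialization gives a rational point on the fiber $X_0$ at the origin. We therefore assume that $X_0(k)\neq\emptyset$.

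\begin{introtheorem}[Theorem \ref{thm:borel}(i)]\label{A}
Let $k$ be a field, perfect if its characteristic is $2$, $3$ or $5$. Let $A$ be an abelian variety over $k$, and let $X$ be a Borel scheme over a large open subset of $A$, with $X_0(k)\ne\emptyset$. Assume that each simple factor of $G=\Aut^0(X_0)$ is
\begin{itemize}
\item quasi-split, of any type; or
\item of classical type, with $\operatorname{char}k\neq2$; or
\item of type $F_4$, with $\operatorname{char}k\ne2,3$.
\end{itemize}
Then, for some $n\geqslant1$, the generic fiber of $[n]^*X$ has a zero-cycle of degree one. If $G$ has no factor of type $E_8$, one can choose $n$ so that $[n]^*X$ has a rational section.
\end{introtheorem}

Over a perfect field of cohomological dimension at most $1$, the group $G$ is quasi-split and $X_0(k)\ne\emptyset$, by Steinberg's theorem \cite{Ste}. So Theorem~\ref{A} applies to all families over such fields, and it contains the theorem of Bruneaux. Our second result gives rational sections in type $E_8$, with no condition on the group.

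\begin{introtheorem}[Theorem \ref{thm:borel}(ii)]\label{B}
Let $k$ be any field, let $A$ be an abelian variety over $k$, and let $X$ be a Borel scheme over a large open subset of $A$, with $X_0(k)\ne\emptyset$. Assume that $A$ is isogenous to a product of elliptic curves, or that $k$ is algebraically closed and $A$ is isogenous to a product of elliptic curves and one abelian surface. Then $[n]^*X$ has a rational section for some $n\geqslant1$.
\end{introtheorem}

Over an algebraically closed field, this covers all non-simple abelian threefolds and all supersingular abelian varieties. Over $\mathbb C$, it covers a dense subset of the moduli space in each dimension. Theorem~\ref{thm:torsor} gives the corresponding statements for torsors under reductive group schemes.

We draw two further conclusions. Over an arbitrary complex abelian variety, the question has a positive answer in all types when $-K_X$ is nef (Corollary~\ref{cor:nef}). This includes the families with nef tangent bundle that motivated it. On the other hand, the question as stated has a negative answer in every positive characteristic (Proposition~\ref{prop:counter}).

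We do not prove that a rational section exists in type $E_8$ over every abelian variety. Over $\mathbb C$, the first case left open is that of a simple threefold. Theorem~\ref{A} reduces the remaining problem to Serre's question \cite[\S2.4]{Ser} for the split group $E_8$: is a torsor with a zero-cycle of degree one trivial?

\medskip

The proof of Theorem~\ref{A} follows the strategy of \cite{Bru}, which is to kill cohomological invariants by isogenies. There it rests on the work of Moonen and Polishchuk \cite{MP} on Chow groups of Jacobians. We use instead one integral relation between zero-cycles, valid in any characteristic (Section~\ref{sec:cycles}). We then kill invariants one after another, allowing each to be defined only where the preceding ones vanish (Section~\ref{sec:inv}). This makes Semenov's degree $5$ invariant of $E_8$ \cite{Sem} available, and it removes all conditions on the cohomological dimension. Non-quasi-split classical groups are handled by the hyperbolicity theorems of Karpenko and Tignol.

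The proof of Theorem~\ref{B} uses no cohomological invariants of simple groups (Section~\ref{sec:ell}). We degenerate a torsor over an elliptic curve to a translation-invariant one, without changing its fibers. The latter is trivialized by a commutative algebraic group that maps onto the curve. The inputs are Atiyah's classification \cite{Ati} and the theory of anti-affine groups \cite{Bri}. Over $\mathbb C$, related descriptions of principal bundles on elliptic curves are due to Laszlo \cite{Las} and to Friedman, Morgan and Witten \cite{FMW}.

\subsection*{\normalfont\textsc{Notation}}

Throughout, $A$ is a nonzero abelian variety over a field $k$, with function field $K$ and generic point $\eta\in A(K)$, and $U\subset A$ is a large open subset. Finite intersections of large open subsets are large, and so are their inverse images under isogenies. Isogenies are homomorphisms. A torsor over $U$ is \emph{pointed} if its fiber at $0$ is trivial.

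The \emph{index} of a scheme of finite type over a field is the greatest common divisor of the degrees of its closed points. For $Y\to U$, the generic fiber of $[n]^*Y$ is $Y_{n\eta}$. The scheme $Y_{n'n\eta}$ is the base change of $Y_{n\eta}$ along $[n']^*\colon K\to K$. Thus rational points and zero-cycles of a given degree persist under further pullback.

Reductive groups are connected. Trialitarian groups are not counted as classical. Cohomology is étale, or fppf for non-smooth groups. We write $L^{\perf}$ for the perfect closure of a field $L$. We use the Grothendieck--Serre theorem \cite{FP,Pan} in the following form.
\begin{itemize}
\item[(GS)] Over a regular local ring containing a field, two torsors under a reductive group scheme are isomorphic if they are generically isomorphic.
\end{itemize}

\section{Zero-cycles and unramified cohomology of an abelian variety}\label{sec:cycles}

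\subsection{A nilpotence relation}

We write $\{x\}$ for the class of a rational point $x$. On an abelian variety, the Pontryagin product makes $\CH_0$ a commutative ring with unit $\{0\}$, and $\{x\}*\{y\}=\{x+y\}$. Over algebraically closed fields, the nilpotence below is due to Bloch \cite{Blo}. The use of symmetric powers is in the spirit of Voevodsky \cite{Voe} and Voisin \cite{Voi}. We need integral coefficients over a non-closed field.

\begin{proposition}\label{prop:nil}
Let $B$ be a nonzero abelian variety over an infinite field $L$, and let $x\in B(L)$. There is $m\geqslant1$ such that $(\{x\}-\{0\})^{*m}=0$ in $\CH_0(B)$. For every $N\geqslant1$, we then have
\[
\{N^mx\}-\{0\}\in N\cdot\CH_0(B).
\]
\end{proposition}

\begin{proof}
By Bertini's theorem, there is a smooth projective geometrically connected curve $C\subset B$ through $0$ and $x$. Let $m-1$ be its genus. Let $C^{[r]}$ be its $r$-th symmetric power, with universal divisor $\mathcal D_r\subset C\times C^{[r]}$.

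For $c\in C(L)$, let $h_c\in\CH^1(C^{[r]})$ be the class of the restriction of $\cO(\mathcal D_r)$ to $c\times C^{[r]}$. It is the class of the image of the closed immersion $i_c\colon C^{[r-1]}\to C^{[r]}$ that adds $c$. Since
\[
(\mathrm{id}\times i_c)^*\mathcal D_r=\mathcal D_{r-1}+c\times C^{[r-1]},
\]
we have $i_c^*h_{c'}=h_{c'}$ for all $c,c'\in C(L)$. By induction and the projection formula, $h_x^jh_0^{m-j}\in\CH_0(C^{[m]})$ is the class of the point given by the divisor $j(x)+(m-j)(0)$.

Let $\sigma\colon C^{[m]}\to\Pic^m_C$ be the Abel map, and let $\mathcal P$ be a Poincaré bundle on $C\times\Pic^m_C$. The line bundles $\cO(\mathcal D_m)$ and $(\mathrm{id}\times\sigma)^*\mathcal P$ differ by a line bundle from $C^{[m]}$. Hence $h_x-h_0$ is pulled back from $\Pic^m_C$, which has dimension $m-1$. It follows that $(h_x-h_0)^m=0$. Pushing forward by the sum map $C^{[m]}\to B$ gives
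\[
\sum_{j=0}^m(-1)^{m-j}\binom mj\{jx\}=0,
\]
which is the first assertion.

Put $u=\{x\}-\{0\}$, and work in the ring $\CH_0(B)/N$. If $t\equiv1$ modulo $u^j$, then $t^N\equiv1$ modulo $u^{2j}$. Therefore $\{N^mx\}=(1+u)^{N^m}=1$.
\end{proof}

From now on, $m$ is an integer given by this proposition for $\eta\in A(K)$. The same integer works after any extension of $k$.

\subsection{Unramified classes}

\begin{corollary}\label{cor:kill}
Let $N\geqslant1$ and $n=N^m$.
\begin{enumerate}
\item[\textup{(i)}] Assume that $N$ is invertible in $k$. If $\alpha\in H^d(K,\mu_N^{\otimes j})$ has zero residue at every point of codimension $1$ of $A$, then $[n]^*\alpha$ comes from $H^d(k,\mu_N^{\otimes j})$.
\item[\textup{(ii)}] If $\alpha\in\Br(A)$ satisfies $N\alpha=0$ and $\alpha(0)=0$, then $[n]^*\alpha=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Evaluating $\alpha$ at closed points and taking corestrictions defines a homomorphism from $\CH_0(A_K)$ to $H^d(K,\mu_N^{\otimes j})$ in case (i) \cite[\S2]{Mer}, and to $\Br(K)$ in case (ii) \cite[\S6.4]{CTS}. It is killed by $N$. It sends $\{n\eta\}$ to $[n]^*\alpha$ and $\{0\}$ to $\alpha(0)_K$. These two values agree by Proposition~\ref{prop:nil}. For (ii), recall that $\Br(A)\to\Br(K)$ is injective.
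\end{proof}

\section{Torsors and cohomological invariants}\label{sec:inv}

\begin{definition}
Let $G$ be a smooth affine $k$-group. The pair $(A,G)$ \emph{satisfies} \textup{(S)} if, for every pointed $G$-torsor $E$ over a large open subset of $A$, there is $n\geqslant1$ such that $E_{n\eta}$ is trivial. It \emph{satisfies} \textup{(Z)} if, for every such $E$, there is $n\geqslant1$ such that $E_{n\eta}$ has index one.
\end{definition}

Property (Z) can be checked one prime at a time.

\subsection{Reduction to simple groups}

The reductions in this subsection are those of \cite{Bru}, with proofs that work in every characteristic.

\begin{lemma}\label{lem:etale}
Let $Y\to U$ be finite étale, and let $y\in Y_0(k)$. There is an étale isogeny $f\colon B\to A$ such that $f^*Y$ has a section through $y$. The same then holds for $[n]^*Y$, where $n=\deg f$.
\end{lemma}

\begin{proof}
By purity of the branch locus, the connected component of $y$ extends to a finite étale cover $f\colon B\to A$. By the Serre--Lang theorem \cite[\S18]{Mum}, $B$ is an abelian variety with origin $y$, and $f$ is an isogeny. The map $[n]$ factors through $f$.
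\end{proof}

\begin{lemma}\label{lem:torus}
Let $T$ be a $k$-torus, let $\tau\in H^1(U,T)$ be pointed, and let $N\geqslant1$. Then $[N^2]^*\tau$ is divisible by $N$ on a large open subset. In particular, $(A,T)$ satisfies \textup{(S)}.
\end{lemma}

\begin{proof}
If $U'$ is large, then $T(U'_{k_s})=T(k_s)$, where $k_s$ is a separable closure of $k$. By the Hochschild--Serre spectral sequence, the pointed classes in $H^1(U',T)$ inject into $H^1(U'_{k_s},T)=\Pic(A_{k_s})\otimes X_*(T)$. The theorem of the cube therefore gives
\[
[n]^*\tau=\tfrac{n(n+1)}2\,\tau+\tfrac{n(n-1)}2\,[-1]^*\tau
\]
on $U\cap[-1]^{-1}U\cap[n]^{-1}U$. For $n=N^2$, both coefficients are divisible by $N$. For the last assertion, take for $N$ the degree of a splitting field of $T$, which kills $H^1(K,T)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $G'\to G$ be a central isogeny of reductive $k$-groups, whose kernel $\mu$ is killed by $N$. Let $E$ be a pointed $G$-torsor over $U$. Then $[N^{m+2}]^*E$ lifts to a pointed $G'$-torsor over a large open subset.
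\end{lemma}

\begin{proof}
The obstruction to lifting $E$ is a class $\beta\in H^2(U,\mu)$ with $\beta(0)=0$. Choose an exact sequence $1\to\mu\to S\to T\to1$, where $T$ is a torus and $S=R_{k'/k}\Gm$ for an étale $k$-algebra $k'$. By purity for the Brauer group \cite{Ces}, $H^2(U,S)=\Br(A_{k'})$.

Pull back by $[N^m]$. By Corollary~\ref{cor:kill}(ii), $\beta$ becomes the boundary of some $\tau\in H^1(U,T)$. This class is pointed because $H^1(k,S)=0$. By Lemma~\ref{lem:torus}, a further pullback by $[N^2]$ kills $\beta$ on a large open subset. So the torsor lifts to a $G'$-torsor. The fiber of the lift at $0$ comes from a class in $H^1(k,\mu)$. Twisting by the opposite class makes the lift pointed.
\end{proof}

\begin{corollary}\label{cor:reduce}
Let $\mathrm P$ be one of the properties \textup{(S)} and \textup{(Z)}.
\begin{enumerate}
\item[\textup{(i)}] If $G'\to G$ is a central isogeny of reductive groups and $(A,G')$ satisfies $\mathrm P$, then so does $(A,G)$.
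\item[\textup{(ii)}] Let $k_i/k$ be finitely many finite separable extensions, and let $G_i$ be a reductive $k_i$-group. If every $(A_{k_i},G_i)$ satisfies $\mathrm P$, then so does $(A,\prod_iR_{k_i/k}G_i)$.
\end{enumerate}
In particular, for a reductive group $G$, it suffices to check $\mathrm P$ for the absolutely almost simple factors of the simply connected cover $G^{\mathrm{sc}}$ of its derived group.
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:lift}. In (ii), a pointed torsor is a product of Weil restrictions of pointed $G_i$-torsors, which settles (S). The Weil restriction of a finite scheme of degree $d$ along a separable extension of degree $e$ is finite of degree $d^e$. Hence having index prime to a given prime is preserved by these Weil restrictions, and it is also preserved by products. This settles (Z). For the last assertion, use $G^{\mathrm{sc}}\times\mathrm{rad}(G)\to G$ and Lemma~\ref{lem:torus}.
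\end{proof}

\subsection{Chains of invariants}

\begin{definition}
Let $G$ be a smooth affine $k$-group. A \emph{chain of invariants} of $G$ consists of functors
\[
H^1(-,G)=F_0\supset F_1\supset\dots\supset F_s
\]
on field extensions of $k$, all containing the trivial class, and of natural maps
\[
u_i\colon F_{i-1}(L)\longrightarrow H^{d_i}(L,\mu_{N_i}^{\otimes j_i})\qquad(1\leqslant i\leqslant s)
\]
with $N_i$ invertible in $k$ and $F_i(L)=u_i^{-1}(0)$. We call $F_s$ the \emph{kernel} of the chain.
\end{definition}

Suppose that $L'=L((t))$, or that $L'/L$ is purely inseparable. Restriction from $L$ to $L'$ is injective on the cohomology groups above. By induction on $i$, every $\xi\in H^1(L,G)$ satisfies
\begin{equation}\label{eq:descent}
\xi\in F_i(L)\iff\xi_{L'}\in F_i(L').
\end{equation}

\begin{proposition}\label{prop:chain}
Given a chain of invariants of $G$, put $n=(N_1\cdots N_s)^m$. Then $E_{n\eta}\in F_s(K)$ for every pointed $G$-torsor $E$ over $U$.
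\end{proposition}

\begin{proof}
By \eqref{eq:descent}, we may assume that $k$ is perfect. It suffices to show that $E_\eta\in F_{i-1}(K)$ implies $E_{n_i\eta}\in F_i(K)$, where $n_i=N_i^m$. Put $\alpha=u_i(E_\eta)$.

Let $x\in A$ be a point of codimension $1$, with residue field $\kappa$. As $k$ is perfect, there is a $k$-isomorphism $\widehat\cO_{A,x}\cong\kappa[[t]]$. By Hensel's lemma, $E$ is isomorphic over this ring to the pullback of $E_x$. Hence $E_x\in F_{i-1}(\kappa)$ by \eqref{eq:descent}, and $\alpha_{\kappa((t))}=u_i(E_x)_{\kappa((t))}$. So $\alpha$ has zero residue at $x$. Corollary~\ref{cor:kill}(i) now gives a class $\beta$ over $k$ such that
\[
u_i(E_{n_i\eta})=[n_i]^*\alpha=\beta_K.
\]

The torsor $[n_i]^*E$ is pointed, so it is trivial over $\widehat\cO_{A,0}\cong k[[t_1,\dots,t_g]]$, where $g=\dim A$. Therefore $\beta$ vanishes over $k((t_1))\cdots((t_g))$, and so $\beta=0$.
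\end{proof}

\begin{corollary}\label{cor:quad}
Assume that $\operatorname{char}k\ne2$, and let $q$ be a nondegenerate quadratic form over $k$. Then $\mathrm O(q)$ has a chain of invariants with all $N_i=2$ whose kernel is the trivial class. In particular, $(A,\mathrm O(q))$ satisfies \textup{(S)}.
\end{corollary}

\begin{proof}
The set $H^1(L,\mathrm O(q))$ classifies the forms $q'$ of the same dimension as $q$. Let $I(L)$ be the fundamental ideal of the Witt ring. Put
\[
F_i(L)=\{q':q'-q_L\in I^{i+1}(L)\},\qquad u_i(q')=e_i(q'-q_L),
\]
where $e_i\colon I^i/I^{i+1}\to H^i(-,\mu_2)$ is the isomorphism of the Milnor conjecture \cite{OVV}. By the Arason--Pfister theorem \cite[Ch.~4, \S5]{Sch}, a nonzero anisotropic form in $I^{s+1}$ has dimension at least $2^{s+1}$. So $F_s(L)=\{q_L\}$ once $2^s>\dim q$.
\end{proof}

\subsection{The case of quasi-split groups}

In this subsection, $G$ is a quasi-split, absolutely almost simple, simply connected $k$-group.

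\subsubsection*{Invariants in characteristic zero}

The following lemma collects known results. For part (ii), see also \cite{Bla}.

\begin{lemma}\label{lem:char0}
Assume that $\operatorname{char}k=0$.
\begin{enumerate}
\item[\textup{(i)}] For every prime $\ell$, there is a chain of invariants of $G$, with all $N_i$ powers of $\ell$, whose kernel consists of torsors of index prime to $\ell$. If $\ell>5$, one can take $s=0$.
\item[\textup{(ii)}] If $G$ is not of type $E_8$, every $G$-torsor of index one over an extension of $k$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Types ${}^1\!A_r$ and $C_r$.} All torsors over fields are trivial.

\smallskip
\emph{The other classical types.} There is a homomorphism $G\to\mathrm O(q)$ that has trivial kernel on $H^1(L,-)$ for every $L/k$. For $G=\mathrm{Spin}(q)$, this holds because $q$ is isotropic, so that the spinor norm and the determinant are surjective. For $G=\mathrm{SU}(h)$, take for $q$ the trace form of $h$. The determinant of $\mathrm U(h)$ maps onto the elements of norm one, and a hermitian form is determined by its trace form \cite[Ch.~10, \S1]{Sch}.

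For $\ell=2$, pull back the chain of Corollary~\ref{cor:quad}. For odd $\ell$, take $s=0$, since two quadratic forms of the same dimension become isomorphic over a multiquadratic extension. Part (ii) follows from Springer's theorem on odd degree extensions.

\smallskip
\emph{Types $G_2$, $F_4$, $E_6$, $E_7$, ${}^3D_4$, ${}^6D_4$.} The Rost invariant $r$ takes values in $H^3(L,\mu_{12}^{\otimes2})$ \cite{GMS}. It has trivial kernel for every $L/k$ \cite{Gar,Che03}. Restriction and corestriction give (ii). For (i), take the $\ell$-primary component $r_\ell$. The other components die over an extension of degree prime to $\ell$.

\smallskip
\emph{Type $E_8$.} The Rost invariant takes values in $H^3(L,\mu_{60}^{\otimes2})$. The following facts about $\xi\in H^1(L,G)$ give the required chains.
\begin{itemize}
\item The index of $\xi$ has no prime factor greater than $5$ \cite{Tits}.
\item If $\ell\in\{3,5\}$ and $r_\ell(\xi)=0$, then $\xi$ is split by an extension of degree prime to $\ell$. This is due to Chernousov \cite{Che94,Che10}; for $\ell=3$, see also \cite[Table~10C]{GPS}.
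\item On the kernel of $r_2$ there is a functorial invariant $u(\xi)\in H^5(L,\Z/2)$, which vanishes if and only if $\xi$ is split by an extension of odd degree. This is due to Semenov \cite[Thm.~8.7]{Sem}.\qedhere
\end{itemize}
\end{proof}

\subsubsection*{Passage to all characteristics}

We lift torsors over fields to characteristic zero, as Gille does for the Rost invariant in \cite{Gil}. Neither $A$ nor the torsor over $U$ is lifted.

\begin{lemma}\label{lem:hensel}
Let $R$ be a henselian valuation ring, with residue field $L$ and fraction field $L'$. Let $\mathcal E$ be a torsor under a quasi-split semisimple simply connected $R$-group. Then $\mathcal E_L$ is trivial if and only if $\mathcal E_{L'}$ is trivial, and these two torsors have the same index.
\end{lemma}

\begin{proof}
An $L$-point of $\mathcal E$ lifts to $R$ by smoothness. Conversely, let $\mathcal B$ be a Borel subgroup. An $L'$-point of $\mathcal E$ gives an $L$-point of the proper scheme $\mathcal E/\mathcal B$, so $\mathcal E_L$ reduces to $\mathcal B_L$. The maximal tori of $\mathcal B_L$ are quasi-trivial, so $H^1(L,\mathcal B)=1$.

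For the indices, apply this to finite extensions. Every finite extension of $L$ is the residue field of an extension of $L'$ of the same degree. Conversely, the residue degree of a finite extension of $L'$ divides its degree, by Ostrowski's lemma.
\end{proof}

\begin{proposition}\label{prop:qs}
Assume that $k$ is perfect if its characteristic is $2$, $3$ or $5$. Then $(A,G)$ satisfies \textup{(Z)}, and it satisfies \textup{(S)} if $G$ is not of type $E_8$. If $\operatorname{char}k\notin\{2,3,5\}$, one can take for $n$ a power of $30$.
\end{proposition}

\begin{proof}
In characteristic $0$, combine Proposition~\ref{prop:chain} with Lemma~\ref{lem:char0}. Assume that $\operatorname{char}k=p>0$, and let $E$ be a pointed $G$-torsor over $U$.

\smallskip
\emph{First step: reduction to the primes $2$, $3$, $5$.} The group $G_K$ lifts to a quasi-split group over a Cohen ring of $K$, and every $G_K$-torsor lifts as well. By Lemmas~\ref{lem:char0} and~\ref{lem:hensel}, the index of such a torsor has no prime factor greater than $5$. Outside type $E_8$, the torsor is trivial if its index is one. It remains to find, for each prime $\ell\leqslant5$, a power $n$ of $\ell$ such that $E_{n\eta}$ has index prime to $\ell$.

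\smallskip
\emph{Second step: $\ell\ne p$.} Purely inseparable extensions do not change the $\ell$-part of the index, so we may assume that $k$ is perfect. Lift $G$ to a quasi-split group $\mathcal G$ over the ring of Witt vectors $W(k)$. Fix a compatible system of $\ell$-power roots of $p$. For an extension $L/k$, put
\[
R_L=W(L^{\perf})\otimes_{\Z_p}\Z_p[p^{1/\ell^\infty}],\qquad L^\sharp=\operatorname{Frac}R_L.
\]
This construction is functorial in $L$. The ring $R_L$ is a henselian valuation ring, with residue field $L^{\perf}$ and value group $\Z[1/\ell]$. Its inertia group therefore has order prime to $\ell$. Inflation gives natural isomorphisms
\[
H^d(L,\mu_N^{\otimes j})\xrightarrow{\ \sim\ }H^d(L^\sharp,\mu_N^{\otimes j})
\]
whenever $N$ is a power of $\ell$. We also have natural maps
\[
H^1(L,G)\longrightarrow H^1(L^{\perf},G)=H^1(R_L,\mathcal G)\longrightarrow H^1(L^\sharp,\mathcal G).
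\]
Pull back along them the chain of Lemma~\ref{lem:char0}(i) for $\mathcal G_{k^\sharp}$. We obtain a chain of invariants of $G$. By Lemma~\ref{lem:hensel}, the classes in its kernel have index prime to $\ell$ over $L^{\perf}$, hence over $L$. Proposition~\ref{prop:chain} concludes this step.

\smallskip
\emph{Third step: $\ell=p$.} Here $k$ is perfect by hypothesis. Let $F$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $K^{\perf}$. It is perfect. It has cohomological dimension at most $1$, because $\operatorname{cd}_p\leqslant1$ in characteristic $p$. By Steinberg's theorem \cite{Ste}, $E_\eta$ is trivial over $F$. Hence $E_\eta$ has index prime to $p$ over $K^{1/n}$, for some power $n$ of $p$.

The map $[n]$ factors through the corresponding power of Frobenius, so $[n]^*K$ consists of $n$-th powers. Thus $[n]^*\colon K\to K$ extends to an embedding $K^{1/n}\to K$, and $E_{n\eta}$ has index prime to $p$.
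\end{proof}

\subsection{Groups that are not quasi-split}

\begin{proposition}\label{prop:classical}
Let $G$ be an absolutely simple adjoint $k$-group. Then $(A,G)$ satisfies \textup{(S)} in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $G$ is of classical type and $\operatorname{char}k\ne2$;
\item[\textup{(ii)}] $G$ is isotropic of type $F_4$ and $\operatorname{char}k\ne2,3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use the classification in \cite[\S26]{KMRT}. In inner type $A$, the map $G^{\mathrm{sc}}\to G$ factors through $\GL_1(D)$ for a central simple algebra $D$. We conclude by Lemma~\ref{lem:lift} and Hilbert's Theorem~90. In the other types, it factors through the identity component $H^0$ of $H=\mathrm{Iso}(D,\sigma)$, where $(D,\sigma)$ is a central simple algebra with involution. By Lemma~\ref{lem:lift}, it suffices to prove (S) for $H^0$.

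We first prove it for $H$. Define a geometrically integral $k$-variety $Z$ as follows.
\begin{itemize}
\item If $\sigma$ is orthogonal, $Z$ is the Severi--Brauer variety of $D$.
\item If $\sigma$ is symplectic, $Z$ is the variety of right ideals of $D$ of reduced dimension $2$.
\item If $\sigma$ is unitary, $Z$ is the Weil restriction to $k$ of the Severi--Brauer variety of $D$.
\end{itemize}
A hermitian form over $(D,\sigma)_K$ that becomes hyperbolic over $K(Z)$ is hyperbolic. This is due to Karpenko in the orthogonal and unitary cases \cite{Kar10,Kar12}, and to Tignol in the symplectic case \cite[Appendix]{Kar10}. A class in $H^1(K,H)$ is a hermitian form $h$ of rank one, and it is trivial exactly when $h\perp\langle-1\rangle$ is hyperbolic. So $H^1(K,H)\to H^1(K(Z),H)$ has trivial kernel.

We may therefore replace $k$ by $k(Z)$. By Morita theory, $H$ is now the isometry group of a quadratic form, of an alternating form, or of a hermitian form over a quadratic extension or over a quaternion division algebra with its canonical involution. In the alternating case, $H^1(K,H)=1$. In the other cases, the trace form gives a homomorphism $H\to\mathrm O(q)$ with trivial kernel on $H^1(K,-)$ \cite[Ch.~10, \S1]{Sch}. Corollary~\ref{cor:quad} gives (S) for $H$.

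Now let $E$ be a pointed $H^0$-torsor. After an isogeny, $E_\eta$ lies in the kernel of $H^1(K,H^0)\to H^1(K,H)$. This kernel is the image of $(H/H^0)(K)=(H/H^0)(k)$, so $E_\eta=\zeta_K$ for some $\zeta\in H^1(k,H^0)$. Applying (GS) to $\cO_{A,0}$ gives $\zeta=E_0=1$.

\smallskip
(ii) We have $G=\Aut(J)$ for an Albert algebra $J$, which is reduced because $G$ is isotropic. Albert algebras have invariants $g_3\in H^3(-,\mu_3^{\otimes2})$, $f_3\in H^3(-,\mu_2)$ and $f_5\in H^5(-,\mu_2)$. The first vanishes exactly on the reduced algebras, and the other two classify the reduced algebras \cite[\S9]{Ser}, \cite[\S40]{KMRT}. So the chain $g_3$, $f_3-f_3(J)$, $f_5-f_5(J)$ has trivial kernel, and Proposition~\ref{prop:chain} applies.
\end{proof}

\section{Torsors over products of elliptic curves}\label{sec:ell}

In this section, $k$ is any field and $G$ is any reductive $k$-group. Fix a closed embedding $G\subset\GL(V)$. The quotient $\GL(V)/G$ is affine. Let $P$ be the frame bundle of a vector bundle $\mathcal V$ of rank $\dim V$. A section of $P/G$ is the same thing as a $G$-torsor $E\subset P$, and the associated bundle $E(V)$ is then $\mathcal V$.

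\subsection{Homogeneous bundles}

A vector bundle on $A$ is \emph{homogeneous} if, over $\bar k$, it is isomorphic to all its translates. Equivalently, over $\bar k$ it is an iterated extension of line bundles in $\Pic^0$ \cite[Thm.~4.17]{Muk}.

\begin{proposition}\label{prop:homog}
Let $E$ be a pointed $G$-torsor over $A$ such that $E(V)$ is homogeneous. Then $E_{n\eta}$ is trivial for some $n\geqslant1$.
\end{proposition}

\begin{proof}
Let $P$ be the frame bundle of $E(V)$, and let $s\colon A\to P/G$ be the section defining $E$. The $\GL(V)$-equivariant automorphisms of $P$ that cover a translation of $A$ form an algebraic $k$-group $\Gamma$. The homomorphism $\pi\colon\Gamma\to A$ is surjective by homogeneity.

By \cite[Thm.~1]{Bri}, $\Gamma$ has a smooth connected commutative normal subgroup $H$ such that $\cO(H)=k$ and $\Gamma/H$ is affine. The abelian variety $A/\pi(H)$ is a quotient of $\Gamma/H$, so it is trivial. Thus $\pi\colon H\to A$ is surjective.

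Consider the $A$-morphism
\[
A\times H\longrightarrow P/G,\qquad(x,h)\longmapsto h\cdot s(x-\pi(h)).
\]
Its target is affine over $A$, and $(\mathrm{pr}_1)_*\cO_{A\times H}=\cO_A$. So it factors through $A$, and setting $h=1$ shows that it equals $s\circ\mathrm{pr}_1$. Hence $H$ preserves $E\subset P$. For $e\in E_0(k)$, the orbit map $h\mapsto h\cdot e$ is an $A$-morphism $H\to E$.

The cokernel of $H(K)\to A(K)$ embeds into $H^1(K,H\cap\ker\pi)$. This group is torsion, because $H\cap\ker\pi$ is a commutative algebraic group. So some multiple $n\eta$ lifts to $H(K)$, and hence to $E(K)$.
\end{proof}

\subsection{The case of an elliptic curve}

\begin{theorem}\label{thm:elliptic}
If $C$ is an elliptic curve over $k$, then $(C,G)$ satisfies \textup{(S)}.
\end{theorem}

\begin{proof}
The only large open subset of $C$ is $C$ itself. Let $E$ be a pointed $G$-torsor over $C$. Put $\mathcal V=E(V)$ and $\mathcal L=\cO_C(0)$.

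\smallskip
\emph{First step: decomposition of $\mathcal V$.} The Harder--Narasimhan filtration of $\mathcal V$ is defined over $k$. It splits, by Serre duality on a curve of genus one. Pullback by an isogeny of $C$ preserves semistability, also in positive characteristic \cite{MR}. After pulling back by $[(\dim V)!]$, we may therefore assume that all slopes are integers. Thus
\[
\mathcal V=\bigoplus_{d\in\Z}\mathcal L^{d}\otimes\mathcal U_d,
\]
with $\mathcal U_d$ semistable of degree $0$. By Atiyah's classification \cite{Ati}, each $\mathcal U_d$ is homogeneous.

Choose a decomposition $V=\bigoplus V_d$ with $\dim V_d=\operatorname{rk}\mathcal U_d$. It need not be related to $G$. Put $M=\prod\GL(V_d)$, and let $\lambda\colon\Gm\to M$ be the central cocharacter of weight $d$ on $V_d$. Let $Q$ be the $M$-torsor of frames of the family $(\mathcal U_d)$. Let $P$ and $P'$ be the frame bundles of $\mathcal V$ and of $\bigoplus\mathcal U_d$.

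Embed the affine variety $\GL(V)/G$ equivariantly as a closed subvariety of a representation $W$ of $\GL(V)$. Write $W=\bigoplus W_d$ for the weight decomposition under $\lambda$. We obtain closed immersions
\[
P/G\subset P(W)=\bigoplus_d\mathcal L^d\otimes Q(W_d),\qquad P'/G\subset P'(W)=\bigoplus_dQ(W_d).
\]
Over $\bar k$, the torsor $Q$ is isomorphic to its translates, so each $Q(W_d)$ is homogeneous. Consequently $H^0(C,\mathcal L^d\otimes Q(W_d))=0$ for $d<0$. The section $s$ of $P/G$ that defines $E$ therefore has the form $s=\sum_{d\geqslant0}s_d$.

\smallskip
\emph{Second step: degeneration.} The group $\Gm$ acts on $\mathcal V$ with weight $d$ on the $d$-th summand. This action preserves $P/G$ and transforms $s$ into
\[
s^t=\sum_{d\geqslant0}t^ds_d.
\]
Since $P/G$ is closed in $P(W)$, this formula defines a section of $P/G$ over $C\times\mathbb A^1$. Let $\mathcal E$ be the corresponding $G$-torsor, and let $E^0$ be its restriction to $t=0$. Over $C\times\Gm$, the torsor $\mathcal E$ is isomorphic to the pullback of $E$.

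Let $F/k$ be a field extension and let $x\in C(F)$. The restriction of $\mathcal E$ along $x$ to $F[[t]]$ is generically isomorphic to the constant torsor $E_x$. By (GS), it follows that $E^0_x\cong E_x$.

\smallskip
\emph{Third step: removal of the twist.} The torsor $E^0$ is defined by $s_0$, which is a section of $Q(W_0)$. A local trivialization of $\mathcal L$ gives a local isomorphism $P\cong P'$ that induces the identity on $Q(W_0)$. Hence $s_0$ is also a section of $P'/G$. The $G$-torsor $E'\subset P'$ that it defines is Zariski-locally isomorphic to $E^0$.

We have shown that $E'_x\cong E_x$ for every field-valued point $x$ of $C$. In particular, $E'$ is pointed. Moreover, $E'(V)=\bigoplus\mathcal U_d$ is homogeneous. By Proposition~\ref{prop:homog}, the torsor $E_{n\eta}\cong E'_{n\eta}$ is trivial for some $n$.
\end{proof}

\subsection{Products}

\begin{proposition}\label{prop:product}
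Assume that $A$ is isogenous to a product of elliptic curves, or that $k$ is algebraically closed and $A$ is isogenous to a product of elliptic curves and one abelian surface. Then $(A,G)$ satisfies \textup{(S)}.
\end{proposition}

\begin{proof}
Property (S) is invariant under isogenies of $A$, since every isogeny is a factor of some $[n]$. It holds for elliptic curves by Theorem~\ref{thm:elliptic}. Over the function field of a surface over an algebraically closed field, every torsor under a split semisimple simply connected group is trivial \cite[Thm.~1.4]{dJHS}. With Corollary~\ref{cor:reduce}, this gives (S) for abelian surfaces over such a field. It remains to show that, if $(B,G)$ satisfies (S) and $C$ is an elliptic curve, then $(C\times B,G)$ satisfies (S).

Let $E$ be a pointed torsor over a large open subset $U\subset C\times B$. The bundle $E(V)$ extends to a reflexive sheaf, which is locally free outside a closed subset of codimension at least $3$. The section of $P/G$ extends to this locus, because $P/G$ is affine over it. So we may assume that the complement of $U$ has codimension at least $3$. Then $U\cap(0\times B)$ is large in $B$.

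By hypothesis, there is $b\geqslant1$ such that $(\mathrm{id}\times[b])^*E$ is trivial at the generic point of $0\times B$. This pullback is defined on the whole generic fiber $C_{k(B)}$ of the projection to $B$, and it is pointed there. Theorem~\ref{thm:elliptic}, applied over $k(B)$, gives $c\geqslant1$ such that $([c]\times[b])^*E$ is generically trivial. Take $n=bc$.
\end{proof}

\section{The question of Colliot-Thélène and Iyer}

\subsection{Torsors under reductive group schemes}

\begin{theorem}\label{thm:torsor}
Let $\mathcal G$ be a reductive group scheme over $U$, with fiber $G$ at the origin. Let $E$ be a pointed $\mathcal G$-torsor.
\begin{enumerate}
\item[\textup{(i)}] Assume that $G$ is quasi-split, and that $k$ is perfect if its characteristic is $2$, $3$ or $5$. Then $E_{n\eta}$ has index one for some $n$. If $G$ has no factor of type $E_8$, then $[n]^*E$ is Zariski-locally trivial for some $n$.
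\item[\textup{(ii)}] If $A$ is as in Proposition~\ref{prop:product}, then $[n]^*E$ is Zariski-locally trivial for some $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quotient $\mathrm{Isom}(G_U,\mathcal G)/G^{\mathrm{ad}}$ is a twisted constant $U$-scheme with a rational point over $0$. Since $U$ is normal, its connected components are finite étale \cite[X, \S5]{SGA3}. By Lemma~\ref{lem:etale}, we may assume that there is a pointed $G^{\mathrm{ad}}$-torsor $I\subset\mathrm{Isom}(G_U,\mathcal G)$.

The formula $(e,\varphi)\cdot(g,a)=(e\varphi(g),\varphi a)$ makes $E\times_UI$ a pointed torsor under the reductive $k$-group $G\rtimes G^{\mathrm{ad}}$. The simply connected cover of its derived group is isomorphic to $G^{\mathrm{sc}}\times G^{\mathrm{sc}}$. Apply Corollary~\ref{cor:reduce} and Proposition~\ref{prop:qs} in case (i), and Proposition~\ref{prop:product} in case (ii). Then project to $E$. By (GS), a generically trivial torsor is Zariski-locally trivial.
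\end{proof}

\subsection{Borel schemes}

\begin{theorem}\label{thm:borel}
Let $X\to U$ be a Borel scheme with $X_0(k)\ne\emptyset$, and put $G=\Aut^0(X_0)$.
\begin{enumerate}
\item[\textup{(i)}] Under the hypotheses of Theorem~\ref{A}, the variety $X_{n\eta}$ has a zero-cycle of degree one for some $n$. If $G$ has no factor of type $E_8$, then $X_{n\eta}\cong(X_0)_K$ for some $n$.
\item[\textup{(ii)}] If $A$ is as in Proposition~\ref{prop:product}, then $X_{n\eta}\cong(X_0)_K$ for some $n$.
\end{enumerate}
Whenever $X_{n\eta}\cong(X_0)_K$, the family $[n]^*X$ has a rational section.
\end{theorem}

\begin{proof}
By Demazure's theorem \cite[Prop.~4]{Dem}, the automorphism group scheme of a Borel scheme is smooth, with adjoint semisimple identity component. The Borel scheme is the scheme of parabolic subgroups of some type of this component. As $U$ is connected, $X$ is therefore étale-locally isomorphic to $X_0\times U$. So $I=\mathrm{Isom}_U(X_0\times U,X)$ is a pointed $\Aut(X_0)$-torsor, and $I/G$ is finite étale over $U$. By Lemma~\ref{lem:etale}, after an isogeny we have
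\begin{equation}\label{eq:twist}
X=E\times^GX_0
\end{equation}
for a pointed $G$-torsor $E$. A point of $X_0(k)$ gives a $U$-morphism $E\to X$. Hence the assertions follow from (Z) and (S) for $(A,G)$.

Part (ii) is now Proposition~\ref{prop:product}. For (i), write $G=\prod R_{k_i/k}G_i$ with $G_i$ absolutely simple. Each $G_i$ is isotropic, because $G$ acts faithfully on $X_0$ and $X_0(k)\ne\emptyset$. If $G_i$ is quasi-split, apply Proposition~\ref{prop:qs} to its simply connected cover. Otherwise, apply Proposition~\ref{prop:classical}. Corollary~\ref{cor:reduce} concludes the proof.
\end{proof}

\begin{remark}
The exclusion of $E_8$ from the second assertion of (i) comes only from Lemma~\ref{lem:char0}(ii). If that statement holds for the split group $E_8$ in characteristic zero, then the exclusion can be dropped from Theorems~\ref{A} and~\ref{thm:torsor}.
\end{remark}

\subsection{Some applications}

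\subsubsection*{Families with nef anticanonical bundle}

For varieties with nef tangent bundle, the rational sections obtained in \cite{Bru} require that no factor of type $E_8$ occur, or that the base be a surface. Neither condition is needed.

\begin{corollary}\label{cor:nef}
Let $A$ be a complex abelian variety, and let $f\colon X\to A$ be a Borel scheme such that $\omega_X^{-1}$ is nef. This holds, for instance, if $T_X$ is nef. Then, for some $n$, the family $[n]^*X$ is birational over $A$ to $A\times X_0$.
\end{corollary}

\begin{proof}
Nefness is preserved by étale pullback, so we may assume \eqref{eq:twist}. The representation $V=H^0(X_0,\omega_{X_0}^{-1})$ of $G$ is faithful. Since $\omega_A$ is trivial, we have
\[
E(V)=f_*\omega_X^{-1}=f_*(\omega_{X/A}\otimes\omega_X^{-2}).
\]
For a smooth projective morphism $f$ and a nef, $f$-ample line bundle $\mathcal L$, the bundle $f_*(\omega_{X/A}\otimes\mathcal L)$ is nef \cite{Mou}. So $E(V)$ is nef. Its determinant is trivial because $G$ is semisimple. By \cite[Thm.~1.18]{DPS}, it is an iterated extension of unitary flat bundles. These are sums of line bundles in $\Pic^0(A)$, since $\pi_1(A)$ is abelian. Thus $E(V)$ is homogeneous, and Proposition~\ref{prop:homog} applies.
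\end{proof}

\subsubsection*{Étale covers in positive characteristic}

\begin{corollary}
Let $k$ be algebraically closed of characteristic $p>5$, and let $X\to U$ be a Borel scheme. Assume that $\Aut^0(X_0)$ has no factor of type $E_8$, and no factor of type $A_r$ with $p\mid r+1$. Then $X$ acquires a rational section after an étale isogeny.
\end{corollary}

\begin{proof}
The reduction to \eqref{eq:twist} needs only the étale isogeny of Lemma~\ref{lem:etale}. Next, Lemma~\ref{lem:lift} uses a power of the order of the center of $G^{\mathrm{sc}}$, and Proposition~\ref{prop:qs} uses a power of $30$. Both integers are prime to $p$.
\end{proof}

Some restriction on the characteristic is necessary. The reason is the well-known $p$-torsion in the Brauer group of a supersingular surface.

\begin{proposition}\label{prop:counter}
Let $k$ be algebraically closed of characteristic $p>0$. Let $C$ be a supersingular elliptic curve over $k$, and put $A=C\times C$. There is a Severi--Brauer scheme over $A$ that has no rational section over any connected finite étale cover of $A$.
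\end{proposition}

\begin{proof}
The projection $A\to C$ has a section, and $\Br(C)=0$. The Leray spectral sequence therefore embeds $H^1(C,C)$ into $\Br(A)$. The Kummer sequence gives an exact sequence
\[
0\longrightarrow\mathrm{End}(C)/p\longrightarrow H^1(C,C[p])\longrightarrow H^1(C,C)[p]\longrightarrow0.
\]
The first group is finite. Since $C[p]$ is an extension of $\alpha_p$ by $\alpha_p$, the second group contains $H^1(C,\alpha_p)$. The latter is the kernel of Frobenius on $H^1(C,\cO_C)$, so it is isomorphic to $k$. Hence $\Br(A)$ contains a class $\alpha$ of order $p$. As $A$ is a smooth projective surface, $\alpha$ is the class of a Severi--Brauer scheme $X$.

Every connected finite étale cover $B\to A$ has degree prime to $p$, because $A[p](k)=0$. By restriction and corestriction, $\alpha$ is nonzero in $\Br(B)$, and hence in $\Br(k(B))$. So $X\times_AB$ has no rational section.
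\end{proof}

\end{document}
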